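\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Ultrametric Logarithm Laws for Arbitrary Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Khintchine--Sullivan theorem and a logarithm law for every non-uniform lattice acting on a locally finite thick building. The laws are governed by the capacity of the targets. The classical criterion in terms of volume holds if and only if the lattice has spectral gap. For Kac--Moody lattices we obtain explicit laws for geodesics and flats.
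\end{abstract}
\subjclass[2020]{37A17, 20E42, 22E40, 11J83, 60J10}
\keywords{Logarithm laws, buildings, Kac--Moody groups, capacity, spectral gap}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a non-compact hyperbolic manifold of finite volume and dimension $n+1$, and let $x\in V$. Sullivan \cite{Su} found how far a typical geodesic goes into the cusps.

\begin{theorem}[Sullivan]\label{sullivan}
Almost every geodesic ray $\gamma$ issuing from $x$ satisfies
$$\limsup_{t\to\infty}\frac{\dist(x,\gamma(t))}{\log t}=\frac1n .$$
\end{theorem}

Behind this lies a zero--one law modelled on Khintchine's theorem. A typical geodesic visits a shrinking sequence of cusp neighborhoods infinitely often exactly when the sum of their volumes diverges. Kleinbock and Margulis \cite{KM} proved this for locally symmetric spaces. In the ultrametric setting, Hersonsky and Paulin \cite{HP} treated geometrically finite lattices of trees. Athreya, Ghosh and Prasad \cite{AGP} treated arithmetic lattices in split groups of any rank, acting on Bruhat--Tits buildings.

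These proofs use either a precise description of the cusps or exponential mixing. A lattice acting on a building need have neither. Its quotient can have infinitely many ends \cite{BaL}, and it can fail to have spectral gap \cite{BeL}. There are also non-uniform lattices of non-algebraic origin in higher dimensions, such as those coming from Kac--Moody groups \cite{Re,CG,CR}. In this paper we find the zero--one law for all of these lattices, and we determine exactly when it takes its classical form.

\subsection{Notation and set-up}
We write $a\ll b$ for $a\le Cb$ with $C$ a positive constant, and $a\asymp b$ for $a\ll b\ll a$. Let $X$ be a building of type $(W,S)$, with $S$ finite; see \cite{AB}. We identify $X$ with its set of chambers. We assume that $X$ is locally finite and thick. Thus the $s$-panel of a chamber $c$ consists of $q_s(c)+1$ chambers, where $2\le q_s(c)<\infty$. When $W$ is infinite dihedral, $X$ is the set of edges of a tree.

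Let $\Gamma$ act on $X$ by type-preserving automorphisms, with finite chamber stabilizers $\Gamma_c$. Put $Y=\Gamma\backslash X$ and let $\pi:X\to Y$ be the projection. We call $\Gamma$ a \emph{lattice} if $\sum_{\pi(c)\in Y}|\Gamma_c|^{-1}<\infty$. Normalizing these weights gives a probability measure $\mu$ on $Y$. All our lattices are \emph{non-uniform}, which means that $Y$ is infinite. We fix $o\in Y$, let $d$ be the metric on $Y$ induced by the gallery distance, and put
$$A(r)=\{y\in Y: d(o,y)\ge r\}.$$

A \emph{direction} is an infinite reduced word $\bs=s_1s_2\cdots$ in $S$. A \emph{ray} from $c_0$ in the direction $\bs$ is a sequence of chambers $c_0,c_1,\dots$ in which $c_{t-1}$ and $c_t$ are distinct and $s_t$-adjacent. The chambers crossed by a geodesic in general position form a ray. The rays from $c_0$ in the direction $\bs$ carry a natural probability measure $\nu$, under which $c_t$ is chosen uniformly among the $q_{s_t}(c_{t-1})$ possibilities. ``Almost every ray'' refers to $\nu$, with $c_0$ arbitrary. We write $y_t=\pi(c_t)$.

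\begin{definition}[Full directions]
A time $t$ is \emph{$L$-full} if $\{s_{t+1},\dots,s_{t+L}\}=S$. The direction $\bs$ is \emph{full} if, for some $L$, the $L$-full times have positive lower density. It is \emph{uniformly full} if, for some $L$, all times are $L$-full.
\end{definition}

Some condition of this kind is needed, since a ray may stay in a proper residue. For trees and irreducible Euclidean buildings every direction is uniformly full, because all proper standard parabolic subgroups of $W$ are finite. For hyperbolic buildings almost every direction is full (\S\ref{section-geodesic}). For any infinite irreducible $W$, repeating a Coxeter element gives a uniformly full direction \cite{Spe}.

We regard functions on $Y$ as $\Gamma$-invariant functions on $X$. All functions are real, and $\|\cdot\|$ is the norm of $L^2(Y,\mu)$. Let $E_sf(c)$ be the average of $f$ over the $s$-panel of $c$. For $J\subset S$ define the \emph{energies}
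$$\cE_s(f)=\|f-E_sf\|^2,\qquad \cE_J=\sum_{s\in J}\cE_s,\qquad \cE=\cE_S .$$

\begin{definition}[Capacity and spectral gap]
The \emph{capacity} of $A\subset Y\setminus\{o\}$ is
$$\capa(A)=\inf\{\cE(f)\ :\ f:Y\to[0,1],\ f(o)=0,\ f|_A=1\}.$$
The lattice $\Gamma$ has \emph{spectral gap} if there is $\lambda>0$ such that
\begin{equation}\label{gap}
\cE(f)\ge\lambda\Var(f)\quad\text{for all } f\in L^2(Y,\mu).
\end{equation}
\end{definition}

Capacity is the effective conductance between $o$ and $A$ in the network \eqref{network} below. Suppose that $\Gamma$ lies in a closed chamber-transitive group $G$ of type-preserving automorphisms. Then $G$ is generated by the compact open stabilizers of the panels of one chamber, and \eqref{gap} is the usual condition that $L^2_0(\Gamma\backslash G)$ has no almost invariant vectors.

\subsection{Twin building lattices}\label{twin-intro}
Our principal examples are the following. Let $(X_-,X_+,\delta^*)$ be a locally finite thick twin building of type $(W,S)$, with $W$ infinite. Let $\Lambda$ act on it, preserving types, transitively on pairs of opposite chambers, and with finite stabilizers of such pairs. Kac--Moody groups over finite fields act in this way. The numbers $q_s$ are then constant. For a reduced expression $w=s_1\cdots s_r$ put $\ell(w)=r$ and $q_w=q_{s_1}\cdots q_{s_r}$, and let
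$$b_r=\sum_{\ell(w)=r}q_w^{-1},\qquad Z=\sum_{r\ge0}b_r .$$
Let $B\subset\Lambda$ be the stabilizer of a chamber of $X_-$. When $Z<\infty$, the group $B$ is a lattice of $X_+$ and $\Lambda$ is a lattice of $X_-\times X_+$ \cite{Re,CG}. In both cases the codistance $\delta^*$ identifies $Y$ with $W$. We take $o=1$, so that $d(o,w)=\ell(w)$.

\subsection{Main results}
Call a sequence of sets $Y\setminus\{o\}\supset A_1\supset A_2\supset\cdots$ \emph{shrinking} if its intersection is empty. Our first result places no further hypothesis on the lattice.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice of $X$, let $\bs$ be a full direction, and let $(A_t)$ be a shrinking sequence. Then
$$\nu(y_t\in A_t\text{ for infinitely many }t)=
\begin{cases}0&\text{if }\sum_t\capa(A_t)<\infty,\\[2pt] 1&\text{if }\sum_t\capa(A_t)=\infty.\end{cases}$$
\end{theorem}

In particular the answer is the same in all full directions, and every lattice has a logarithm law.

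\begin{corollary}\label{loglaw}
Put $\kappa=\liminf_{r\to\infty}-\frac1r\log\capa(A(r))\in[0,\infty]$. In every full direction, almost every ray satisfies
$$\limsup_{t\to\infty}\frac{d(o,y_t)}{\log t}=\frac1\kappa .$$
\end{corollary}

Capacity cannot be replaced by volume here, even if $X$ is a regular tree and $\mu(A(r))$ decays exactly exponentially (Proposition \ref{example}). The next result is a converse to the method of Kleinbock and Margulis. Call a sequence of sets $A_t\subset Y$ \emph{Borel--Cantelli} if the probability in Theorem \ref{main} is $0$ or $1$ according as $\sum\mu(A_t)$ converges or diverges.

\begin{theorem}\label{converse}
Let $\Gamma$ be a lattice of $X$ and $\bs$ a full direction. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ has spectral gap.
\item[(b)] Every shrinking sequence is Borel--Cantelli.
\end{enumerate}
If $\bs$ is uniformly full, they are also equivalent to the following.
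\begin{enumerate}
\item[(c)] For arbitrary sets $A_t\subset Y$ with $\sum\mu(A_t)=\infty$, almost every ray satisfies
$$\#\{t\le T:y_t\in A_t\}\sim\sum_{t\le T}\mu(A_t).$$
\end{enumerate}
\end{theorem}

For twin building lattices everything can be made explicit.

\begin{theorem}\label{twin}
In the setting of \S\ref{twin-intro} assume only that $Z<\infty$. Then $B$ has spectral gap, with $\lambda=1/(6Z^2)$, and $\kappa=\lim_r-\frac1r\log b_r\in(0,\infty)$. Let $r_t\to\infty$ be a non-decreasing sequence of positive integers. In every full direction, almost every (resp.\ almost no) ray of $X_+$ has $\ell(y_t)\ge r_t$ infinitely often if $\sum_tb_{r_t}$ diverges (resp.\ converges).

In particular, if all $q_s$ are equal to $q$ and $\omega$ is the exponential growth rate of $(W,S)$, then almost surely
$$\limsup_{t\to\infty}\frac{\ell(y_t)}{\log t}=\frac1{\log(q/\omega)} .$$
\end{theorem}

The corresponding result for $\Lambda$ and flats in $X_-\times X_+$ is Theorem \ref{flats}.

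\subsection{Remarks and plan of the paper}
The sequence $y_t$ is a Markov chain. For time-homogeneous reversible chains, the link between hitting probabilities and capacity is classical. Our chain is not of this kind: rays never backtrack, and the transition rule changes with time according to a word which need not be periodic. We use the fact that each single step is reversible and uniformly contracts the functions that it does not fix. The divergence case then follows from a dissipation estimate, related to standard inequalities for products of orthogonal projections. The convergence case adapts the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Throughout, the targets are sets of chambers, as cusp neighborhoods are.

The two analytic estimates are proved in \S\ref{section-decay}, and Theorems \ref{main} and \ref{converse} in \S\ref{section-main}. In \S\ref{section-volumes} we estimate volumes and capacities of cusps. Geodesics and flats are treated in \S\ref{section-geodesic}, and \S\ref{section-concluding} contains some complements.

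\section{Energy and decay of matrix coefficients}\label{section-decay}

Let $P_sf(c)$ be the average of $f$ over the chambers other than $c$ in the $s$-panel of $c$. Then
\begin{equation}\label{Ps}
P_sf=E_sf-q_s^{-1}(f-E_sf).
\end{equation}
Both $E_s$ and $P_s$ commute with $\Gamma$, so they are given by Markov kernels $E_s(y,z)$ and $P_s(y,z)$ on $Y$. Under $\nu$, the sequence $(y_t)$ is a Markov chain whose $t$-th step has kernel $P_{s_t}$.

For a $\Gamma$-invariant function $F\ge0$ on $X\times X$ we have
$$\sum_{c\in\Gamma\backslash X}\frac1{|\Gamma_c|}\sum_{c'\in X}F(c,c')=\sum_{(c,c')\in\Gamma\backslash X^2}\frac{F(c,c')}{|\Gamma_c\cap\Gamma_{c'}|}.$$
The right side is unchanged when the arguments of $F$ are exchanged. Since $q_s$ is constant on $s$-panels, it follows that
\begin{equation}\label{reversible}
\mu(y)E_s(y,z)=\mu(z)E_s(z,y),\qquad \mu(y)P_s(y,z)=\mu(z)P_s(z,y).
\end{equation}
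Thus $P_s$ is self-adjoint and $E_s$ is an orthogonal projection. Moreover
\begin{equation}\label{network}
\cE(f)=\frac12\sum_{y,z}k(y,z)\big(f(y)-f(z)\big)^2,\qquad k(y,z)=\sum_{s\in S}\mu(y)E_s(y,z).
\end{equation}
In particular, truncating $f$ does not increase $\cE(f)$. As $X$ is connected, for each $y\in Y$ there is a constant $C_y$ such that
\begin{equation}\label{local}
|f(y)-f(o)|^2\le C_y\,\cE(f)\quad\text{for all }f .
\end{equation}

\begin{lemma}[Dissipation]\label{window}
Let $J=\{s_1,\dots,s_L\}$, where repetitions are allowed, and let $\chi_1,\dots,\chi_L$ be indicator functions of subsets of $Y$. Let $u_0\in L^2(Y,\mu)$ and $u_j=\chi_jP_{s_j}u_{j-1}$. Then
$$\cE_J(u_0)\le 9|J|L\,\big(\|u_0\|^2-\|u_L\|^2\big).$$
\end{lemma}

\begin{proof}
The two terms of \eqref{Ps} are orthogonal, because the second is killed by $E_s$. As $q_s\ge2$, we get
$$\|f\|^2-\|P_sf\|^2\ge\tfrac34\cE_s(f),\qquad \|f-P_sf\|\le\tfrac32\cE_s(f)^{1/2}.$$
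Hence
$$\delta_j:=\|u_{j-1}\|^2-\|u_j\|^2\ge\tfrac34\cE_{s_j}(u_{j-1})+\|P_{s_j}u_{j-1}-u_j\|^2 .$$
So both $\cE_{s_j}(u_{j-1})^{1/2}$ and $\|u_j-u_{j-1}\|$ are at most $3\delta_j^{1/2}$. Now $\cE_s^{1/2}$ is a seminorm dominated by $\|\cdot\|$. Therefore, for each $j$,
$$\cE_{s_j}(u_0)^{1/2}\le\cE_{s_j}(u_{j-1})^{1/2}+\|u_{j-1}-u_0\|\le3\sum_{i=1}^L\delta_i^{1/2}.$$
Apply Cauchy--Schwarz and sum over the elements of $J$.
\end{proof}

Each $P_s$ is a contraction which preserves the space $L^2_0$ of functions of mean zero. Taking all $\chi_j=1$ gives the following.

\begin{corollary}\label{mixing}
Suppose that $\cE_J\ge\lambda\Var$ for some $\lambda>0$. Given $L$, there are $C$ and $\rho<1$ with the following property. If any $L$ consecutive letters of $s_1\cdots s_n$ form the set $J$, then the norm of $P_{s_1}\cdots P_{s_n}$ on $L^2_0$ is at most $C\rho^n$.
\end{corollary}

Let $\bbP$ be the law of $(y_t)$ when $y_0$ is distributed according to $\mu$. By \eqref{reversible} each $y_t$ has law $\mu$. The reversed sequence $y_T,\dots,y_0$ is also a Markov chain, with kernels $P_{s_T},\dots,P_{s_1}$. Since $\mu$ gives positive mass to every point,
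\begin{equation}\label{start}
\nu(\Omega)\le\bbP(\Omega)/\mu(\pi(c_0))
\end{equation}
for every event $\Omega$ concerning $(y_t)$.

\begin{lemma}[Maximal inequality]\label{maximal}
For every direction and every $f\in L^2(Y,\mu)$,
$$\int\max_{t\le T}|f(y_t)-f(y_0)|^2\,d\bbP\le225\sum_{t=1}^T\cE_{s_t}(f).$$
\end{lemma}

\begin{proof}
Fix $t$ and put $s=s_t$ and $g=f-E_sf$. The functions $E_sf$ and $q_s$ take the same values at $y_{t-1}$ and $y_t$. Write $q$ for the common value of $q_s$, and set
$$M_t=\frac{q\,g(y_t)+g(y_{t-1})}{q-1},\qquad M_t^*=\frac{q\,g(y_{t-1})+g(y_t)}{q-1}.$$
Then
$$f(y_t)-f(y_{t-1})=g(y_t)-g(y_{t-1})=M_t-M_t^* .$$
By \eqref{Ps}, $P_sg=-g/q_s$. Hence $M_t$ has conditional mean zero given $y_0,\dots,y_{t-1}$, and $M_t^*$ has conditional mean zero given $y_t,\dots,y_T$. Both have norm at most $3\cE_s(f)^{1/2}$ in $L^2(\bbP)$.

Put $\sigma^2=\sum_{t\le T}\cE_{s_t}(f)$ and write
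$$f(y_t)-f(y_0)=\sum_{j\le t}M_j-\sum_{j\le T}M^*_j+\sum_{t<j\le T}M_j^* .$$
By orthogonality of martingale differences and Doob's inequality, the maxima over $t\le T$ of the absolute values of the three terms have norms at most $6\sigma$, $3\sigma$ and $6\sigma$.
\end{proof}

\section{Proof of the main theorems}\label{section-main}

\subsection{Proof of Theorem \ref{main}}
Suppose first that $\sum\capa(A_t)<\infty$. Capacity is monotone, so $\sum_k2^k\capa(A_{2^k})<\infty$. Choose $f_k:Y\to[0,1]$ with $f_k(o)=0$ and $f_k=1$ on $A_{2^k}$, such that $\sum_k2^k\cE(f_k)<\infty$. By \eqref{local}, $f_k(\pi(c_0))\le1/2$ for large $k$.

If $y_t\in A_t$ for some $t\in[2^k,2^{k+1})$, then $f_k(y_t)=1$. For large $k$, Lemma \ref{maximal} and \eqref{start} show that this event has $\nu$-probability $\ll2^k\cE(f_k)$. These bounds are summable, so almost every ray has $y_t\in A_t$ only finitely often.

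Conversely, suppose that with positive probability $y_t\in A_t$ only finitely often. We must show that $\sum\capa(A_t)<\infty$. There is $T_0$ such that
$$m:=\nu(y_t\notin A_t\text{ for all }t\ge T_0)>0.$$
Let $\chi_t=1$ for $t<T_0$ and $\chi_t=\one_{Y\setminus A_t}$ for $t\ge T_0$. Define
$$u_0=\one_{\{\pi(c_0)\}}/\mu(\pi(c_0)),\qquad u_t=\chi_tP_{s_t}u_{t-1}.$$
By \eqref{reversible} and induction,
$$u_t(y)\mu(y)=\nu(y_t=y,\text{ and }y_j\notin A_j\text{ for }T_0\le j\le t).$$
So $\int u_t\,d\mu\to m$. Also $0\le u_t\le1/\mu(\pi(c_0))$, and $\|u_t\|$ is non-increasing.

Choose $L$ so that the set $D$ of $L$-full times has positive lower density. Lemma \ref{window} gives
\begin{equation}\label{summable}
\sum_{t\in D}\cE(u_t)\le9|S|L\sum_{t\ge0}\big(\|u_t\|^2-\|u_{t+L}\|^2\big)\le9|S|L^2\|u_0\|^2<\infty .
\end{equation}
By \eqref{local}, for each $y$ we have $u_t(y)-u_t(o)\to0$ as $t\to\infty$ in $D$. The $u_t$ are uniformly bounded and $\mu$ is a probability measure. Dominated convergence therefore gives $u_t(o)\to m$ along $D$.

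For large $t\in D$ consider $f_t=\max(0,\,1-u_t/u_t(o))$. It takes values in $[0,1]$, vanishes at $o$ and equals $1$ on $A_t$. Hence
$$\capa(A_t)\le\cE(f_t)\le\cE(u_t)/u_t(o)^2\le4\cE(u_t)/m^2 .$$
By \eqref{summable}, $\sum_{t\in D}\capa(A_t)<\infty$. For some integer $C$, the $j$-th element of $D$ is at most $Cj$ for all $j$. As $\capa(A_t)$ is non-increasing, we get $\sum_j\capa(A_{Cj})<\infty$, and then $\sum_t\capa(A_t)<\infty$. \qed

\subsection{Borel--Cantelli lemma}
We use the following lemma of W.~M.~Schmidt, in the form given in \cite[Chapter I, Lemma 10]{Spr}.

\begin{proposition}\label{schmidt}
Let $h_1,h_2,\dots$ be random variables with values in $[0,1]$ and means $m_1,m_2,\dots$, and suppose that $\Phi_N=\sum_{n\le N}m_n\to\infty$. Suppose that the variance of $\sum_{M<n\le N}h_n$ is $\ll\sum_{M<n\le N}m_n$, uniformly in $M<N$. Then almost surely
$$\sum_{n\le N}h_n=\Phi_N+O\big(\Phi_N^{1/2}\log^2\Phi_N\big).$$
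\end{proposition}

With flats in mind, we apply it to a product $X=X_1\times\dots\times X_p$ of $p\ge1$ buildings, where $S=S_1\sqcup\dots\sqcup S_p$. In each $X_i$ fix a chamber and a uniformly full direction, and choose the $p$ rays independently. They determine a chamber $c_{\bt}\in X$ for each $\bt\in\N^p$. Put $y_\bt=\pi(c_\bt)$.

\begin{theorem}\label{counting}
Let $\Gamma$ be a lattice of $X$ such that $\cE_{S_i}\ge\lambda\Var$ for all $i$, where $\lambda>0$. Let $A_\bt\subset Y$ be arbitrary sets and put $\Phi(T)=\sum_{\bt\in[1,T]^p}\mu(A_\bt)$. If $\Phi$ is bounded, then almost surely $y_\bt\in A_\bt$ for only finitely many $\bt$. Otherwise, almost surely,
$$\#\{\bt\in[1,T]^p:y_\bt\in A_\bt\}=\Phi(T)+O\big(\Phi(T)^{1/2}\log^2\Phi(T)\big).$$
\end{theorem}

\begin{proof}
As in \eqref{start}, we may assume that the image of the initial chamber has law $\mu$. Then so does every $y_\bt$, and the first assertion follows.

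Put $f_\bt=\one_{A_\bt}-\mu(A_\bt)$. Let $\mathbf m$ be the coordinatewise minimum of $\bt$ and $\bt'$. The chambers $c_\bt$ and $c_{\bt'}$ are obtained from $c_{\mathbf m}$ by moving in disjoint sets of factors, so they are independent given $c_{\mathbf m}$. The mean of $f_\bt(y_\bt)f_{\bt'}(y_{\bt'})$ is therefore $\langle Qf_\bt,Q'f_{\bt'}\rangle$. Here $Q$ and $Q'$ are products of operators $P_s$ which together involve $|t_i-t'_i|$ consecutive letters of the $i$-th direction. By Corollary \ref{mixing}, for some $\rho<1$,
$$|\langle Qf_\bt,Q'f_{\bt'}\rangle|\ll\rho^{\|\bt-\bt'\|_1}\big(\mu(A_\bt)\mu(A_{\bt'})\big)^{1/2}\le\rho^{\|\bt-\bt'\|_1}\big(\mu(A_\bt)+\mu(A_{\bt'})\big).$$
So for every finite $I\subset\N^p$, the variance of $\sum_{\bt\in I}\one_{A_\bt}(y_\bt)$ is $\ll\sum_{\bt\in I}\mu(A_\bt)$. Enumerate $\N^p$ by increasing maximum norm and apply Proposition \ref{schmidt}.
\end{proof}

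\subsection{Proof of Theorem \ref{converse}}
If $f(o)=0$ and $f|_A=1$, then
$$\Var(f)=\frac12\sum_{y,z}\mu(y)\mu(z)\big(f(y)-f(z)\big)^2\ge\mu(o)\mu(A).$$
Also $\cE(\one_A)\le|S|\mu(A)$. Hence (a) implies
\begin{equation}\label{capvol}
\lambda\mu(o)\mu(A)\le\capa(A)\le|S|\mu(A),
\end{equation}
and (b) follows from Theorem \ref{main}. If $\bs$ is uniformly full, then (a) implies (c) by Theorem \ref{counting} with $p=1$, and (c) clearly implies (b).

It remains to show that (b) fails when there is no spectral gap. We first recall Cheeger's argument (cf.\ \cite{LS}). Suppose that $\cE(\one_F)\ge h\mu(F)$ whenever $\mu(F)\le1/2$, with $h>0$. Let $f\ge0$ have support of measure at most $1/2$. Integrating over the level sets of $f^2$ and using Cauchy--Schwarz gives
$$h\|f\|^2\le\frac12\sum_{y,z}k(y,z)|f(y)^2-f(z)^2|\le\big(2|S|\cE(f)\big)^{1/2}\|f\| .$$
Applied to the positive and negative parts of a function minus its median, this yields \eqref{gap} with $\lambda=h^2/(2|S|)$.

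So without spectral gap there are sets $F_j$ such that
$$0<\mu(F_j)\le\tfrac12,\qquad\cE(\one_{F_j})\le2^{-j}\mu(F_j).$$
Let $K\subset Y$ be finite with $\mu(K)>1/2$. By \eqref{local}, $\one_{F_j}$ is constant on $K$ for large $j$, and the constant must be $0$. Thus each point lies in only finitely many $F_j$, and $\mu(F_j)\to0$. Passing to a subsequence, we may assume that $o\notin F_j$ and that $T_j=\lceil1/\mu(F_j)\rceil$ satisfies $T_{j+1}\ge2T_j$.

The sets $A_t=\bigcup_{j:T_j\ge t}F_j$ form a shrinking sequence, and
$$\sum_t\mu(A_t)\ge\sum_{j\ge2}(T_j-T_{j-1})\mu(F_j)\ge\sum_{j\ge2}\tfrac12=\infty .$$
On the other hand, by \eqref{network} the function $F\mapsto\cE(\one_F)$ is countably subadditive. Hence
$$\sum_t\capa(A_t)\le\sum_jT_j\,\cE(\one_{F_j})\le\sum_j2^{1-j}<\infty .$$
By Theorem \ref{main}, $(A_t)$ is not Borel--Cantelli. \qed

\section{Volume and capacity estimates for cusps}\label{section-volumes}

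\subsection{Twin building lattices}
We use the notation of \S\ref{twin-intro} and two standard facts \cite[\S5.8 and \S6.3]{AB}.
\begin{enumerate}
\item For each $w\in W$, the group $\Lambda$ is transitive on the pairs $(c_-,c_+)$ with $\delta^*(c_-,c_+)=w$.
\item Let $\delta^*(c_-,c_+)=w$. On the $s$-panel of $c_+$, the function $\delta^*(c_-,\cdot)$ equals the longer of $w$ and $ws$ at exactly one chamber, and the shorter at all the others. The same holds on the $s$-panel of $c_-$, with $sw$ in place of $ws$.
\end{enumerate}
By (1), both $B\backslash X_+$ and $\Lambda\backslash(X_-\times X_+)$ are identified with $W$, with the same stabilizers. Suppose that $\ell(ws)>\ell(w)$. By (2), the kernel attached to $X_+$ has $P_s(w,ws)=1/q_s$ and $P_s(ws,w)=1$. So \eqref{reversible} gives $\mu(ws)=\mu(w)/q_s$, and
$$\mu(w)=\frac1{Zq_w}.$$
By \eqref{network}, the energy attached to $X_+$ is
\begin{equation}\label{twinenergy}
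\cE^+(f)=\sum_{s\in S}\ \sum_{w:\,\ell(ws)<\ell(w)}\frac{q_s}{q_s+1}\,\mu(w)\big(f(w)-f(ws)\big)^2 .
\end{equation}
The energy $\cE^-$ attached to $X_-$ is given by the same formula with $sw$ in place of $ws$.

\begin{theorem}\label{twingap}
If $Z<\infty$, then $\Var(f)\le6Z^2\cE^\pm(f)$ for all $f\in L^2(W,\mu)$, and
$$b_r/Z\le\mu(A(r))\le b_r .$$
\end{theorem}

\begin{proof}
By symmetry it suffices to treat $\cE^+$. For each $w\ne1$ choose a parent $w'=ws$ with $\ell(w')<\ell(w)$. This makes $W$ a tree with root $1$. Let $D_w$ consist of $w$ and its descendants. Every element of $D_w$ has the form $wx$ with $\ell(wx)=\ell(w)+\ell(x)$, and then $q_{wx}=q_wq_x$. Hence
\begin{equation}\label{cone}
\mu(D_w)\le Z\mu(w).
\end{equation}
Summing over $\ell(w)=r$ gives the upper bound for $\mu(A(r))$. The lower bound is clear.

By density we may assume that $f$ is bounded, and we may subtract a constant so that $f(1)=0$. Put $\nabla f(w)=f(w)-f(w')$ and $\nabla f(1)=0$. Then $f(w)^2-f(w')^2\le2f(w)\nabla f(w)$. Telescoping along the tree and using \eqref{cone}, which also gives absolute convergence, we obtain
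$$\|f\|^2=\sum_{w\ne1}\big(f(w)^2-f(w')^2\big)\mu(D_w)\le2Z\|f\|\,\|\nabla f\| .$$
By \eqref{twinenergy}, $\|\nabla f\|^2\le\frac32\cE^+(f)$. So $\Var(f)\le\|f\|^2\le6Z^2\cE^+(f)$.
\end{proof}

For equal parameters, the existence of this gap is closely related to Dymara's contraction of the weighted $L^2$ chain complex of $W$ \cite[\S10]{Dy}. For finite $W$, the operators $P_s$ are those of the systematic scan Metropolis algorithm of Diaconis and Ram \cite{DR}.

\subsection{Cusps with bottlenecks}
The following examples are in the spirit of the lattices without spectral gap of Bekka and Lubotzky \cite{BeL}. Fix an integer $q\ge2$.

\begin{proposition}\label{example}
For every $0<\epsilon<1/9$ there is a lattice of the $(q+1)$-regular tree with $\mu(A(r))\asymp q^{-\epsilon r}$ and $\kappa=\frac19\log q$.
\end{proposition}

For this lattice the constant in the logarithm law is $9/\log q$, while the volumes predict $1/(\epsilon\log q)$.

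\begin{proof}
Let $h:\Z\to\Z_{\ge0}$ satisfy $h(0)=0$ and $|h(n+1)-h(n)|=1$. Consider a line whose edges are indexed by $\Z$. Attach to the edge $n$ the cyclic group of order $q^{h(n)}$. Attach to each vertex the larger of its two edge groups, so that the edge groups have indices $1$ and $q$ in it. The fundamental group $\Gamma$ of this graph of groups acts on the $(q+1)$-regular tree \cite{Se}, with $Y=\Z$ and chamber stabilizers of order $q^{h(n)}$.

Take $o=0$. If $\sum q^{-h(n)}<\infty$, then
$$\mu(n)\asymp q^{-h(n)},\qquad \cE(f)\asymp\sum_nq^{-h(n)}\big(f(n+1)-f(n)\big)^2 .$$
Minimizing on each half-line by Cauchy--Schwarz gives
$$\capa(A(r))\asymp\Big(\sum_{n=0}^rq^{h(n)}\Big)^{-1}+\Big(\sum_{n=0}^rq^{h(-n)}\Big)^{-1}.$$
With $H_\pm(r)=\max_{0\le n\le r}h(\pm n)$, it follows that
$$\kappa=\log q\cdot\liminf_{r\to\infty}\frac{\min(H_+(r),H_-(r))}{r}.$$

Let $J_+=\bigcup_{k\ge0}(4^k,2\cdot4^k)$ and $J_-=2J_+$. For $r\ge0$ put
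$$\tilde h(\pm r)=\max\big(\epsilon r,\ \dist(r,\mathbb R\setminus J_\pm)\big).$$
Let $h(n)$ be the least integer which is at least $\tilde h(n)$ and has the parity of $n$. Since $\tilde h$ is $1$-Lipschitz, $h$ has steps $\pm1$. The sets $J_\pm$ are disjoint, so $\min(h(r),h(-r))=\epsilon r+O(1)$. This gives $\mu(A(r))\asymp q^{-\epsilon r}$.

Up to $O(1)$, the function $H_+(r)$ equals $4^k/2$ for $\frac32\,4^k\le r\le\frac92\,4^k$, and equals $r-4^{k+1}$ for $\frac92\,4^k\le r\le6\cdot4^k$. Hence $\liminf H_+(r)/r=1/9$. The same holds for $H_-$.
\end{proof}

\section{Geodesic excursions}\label{section-geodesic}

\subsection{Logarithm laws}

\begin{proof}[Proof of Corollary \ref{loglaw}]
For $a>0$ apply Theorem \ref{main} to $A_t=A(\lceil a\log(t+1)\rceil)$. For large $r$ we have $\lceil a\log(t+1)\rceil=r$ for $\asymp e^{r/a}$ values of $t$. So $\sum_t\capa(A_t)$ converges if and only if $\sum_re^{r/a}\capa(A(r))$ does. By the root test, the latter series converges when $1/a<\kappa$ and diverges when $1/a>\kappa$. Now let $a$ run through the positive rationals.
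\end{proof}

\begin{proof}[Proof of Theorem \ref{twin}]
The spectral gap is given by Theorem \ref{twingap}. Together with \eqref{capvol}, that theorem shows that $\capa(A(r))\asymp b_r$. The zero--one law now follows from Theorem \ref{main}.

Cutting reduced words in two gives $b_{r+r'}\le b_rb_{r'}$. So $-\frac1r\log b_r$ converges to its supremum. The limit is positive because $b_r\to0$, and finite because $b_r\ge(\max_sq_s)^{-r}$. If all $q_s$ equal $q$, it is $\log(q/\omega)$. Apply Corollary \ref{loglaw}.
\end{proof}

Now let $X$ be a hyperbolic building. Its apartments are copies of $\bbH^n$, $n\ge2$, tiled by a compact Coxeter polytope. Fix a point $x$ in the interior of $c_0$. For almost every unit vector $v$ at $x$, the geodesic of $\bbH^n$ tangent to $v$ misses the faces of codimension two, and the walls that it crosses give a direction $\bs(v)$. The geodesics of the building tangent to $v$ correspond to the rays in this direction. So Lebesgue measure and the measures $\nu$ together define a measure on the geodesic rays from $x$.

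\begin{corollary}\label{hyperbolic}
Let $\Gamma$ be a lattice of a hyperbolic building. For almost every geodesic ray $\gamma$ from $x$,
$$\limsup_{\tau\to\infty}\frac{d(o,\pi(\gamma(\tau)))}{\log\tau}=\frac1\kappa,$$
where $\gamma(\tau)$ stands for a chamber containing that point.
\end{corollary}

\begin{proof}
The number of walls crossed up to a large time $\tau$ is $\asymp\tau$. By Corollary \ref{loglaw} it is therefore enough to show that $\bs(v)$ is full for almost every $v$.

The geodesic flow of the compact orbifold $W\backslash\bbH^n$ is ergodic. So there are $R>0$ and a non-empty open set $U$ of unit vectors whose geodesics cross panels of all types within time $R$. Asymptotic rays have the same limiting distribution, so for almost every $v$ at $x$ the forward orbit of $v$ equidistributes. Up to time $\tau$ it makes $\gg\tau$ visits to $U$ that are more than $R$ apart. A segment of length $R$ crosses at most $L$ walls, for some $L$. These visits thus give $\gg\tau$ distinct $L$-full times of size $\ll\tau$.
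\end{proof}

For example, let $W$ be generated by the reflections in the sides of a right-angled $p$-gon, $p\ge5$. Its growth series is $(1+z)^2/(1-(p-2)z+z^2)$. For a Kac--Moody group over $\F_q$ with this Weyl group, $X_+$ is a Bourdon building and $B$ is a lattice exactly when $q\ge p-2$. In that case
$$\kappa=\log\frac{2q}{p-2+\sqrt{p^2-4p}} .$$

If instead $W$ is affine, $X_+$ has dimension $n$ and all $q_s$ equal $q$, then $b_r\asymp r^{n-1}q^{-r}$. This is the counterpart, for the gallery distance, of the volume estimate in \cite[\S4]{AGP}. The series in Theorem \ref{twin} is then $\sum_t r_t^{n-1}q^{-r_t}$.

\subsection{Earlier work}
For biregular trees $\nu$ belongs to the Patterson--Sullivan class. On these trees Theorem \ref{main} thus removes the hypothesis of geometric finiteness from the zero--one law of \cite{HP}. Under that hypothesis, Kwon and Lim \cite{KL} found the limiting distribution of the highest excursion. In hyperbolic buildings, Hersonsky and Paulin \cite{HP2} studied a different question, the spiraling of geodesics around apartments. Ghosh and Kelmer \cite{GK} and Kelmer and Yu \cite{KY} obtained shrinking target results for semisimple groups from quantitative mean ergodic theorems, which rest on spectral gap. We know of no earlier law for cusp excursions of lattices without spectral gap, or of non-affine Kac--Moody lattices on buildings of dimension at least two.

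\subsection{Flats}
A ray $(c^-_m)$ in $X_-$ and a ray $(c^+_n)$ in $X_+$ span a flat quadrant in $X_-\times X_+$. Its image in the quotient by $\Lambda$ is the array $y_{m,n}=\delta^*(c^-_m,c^+_n)$.

\begin{theorem}\label{flats}
Assume that $Z<\infty$, and fix uniformly full directions in $X_-$ and $X_+$. Let $r_{m,n}$ be arbitrary positive integers. Then almost every (resp.\ almost no) pair of rays has $\ell(y_{m,n})\ge r_{m,n}$ for infinitely many $(m,n)$ if $\sum_{m,n}b_{r_{m,n}}$ diverges (resp.\ converges). In particular, almost surely
$$\limsup_{m+n\to\infty}\frac{\ell(y_{m,n})}{\log(m+n)}=\frac2\kappa .$$
\end{theorem}

\begin{proof}
By Theorem \ref{twingap}, we may apply Theorem \ref{counting} to $\Lambda$ and the sets $A(r_{m,n})$, whose measures are $\asymp b_{r_{m,n}}$. For $r_{m,n}=\lceil a\log(m+n)\rceil$ the series is $\sum_NN^{1-a\kappa+o(1)}$. It converges if $a>2/\kappa$ and diverges if $a<2/\kappa$.
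\end{proof}

\section{Concluding remarks}\label{section-concluding}

\subsection{The running maximum}
Suppose that $\Gamma$ has spectral gap. If $u$ vanishes on $A$, then $\Var(u)\ge\mu(A)\|u\|^2$ by Cauchy--Schwarz. A full direction has $\gg T$ disjoint full windows up to a large time $T$. Applying Lemma \ref{window} to each of them, with all $\chi_j=\one_{Y\setminus A}$, gives
$$\nu(y_t\notin A\text{ for }1\le t\le T)\ll e^{-c\mu(A)T},$$
with constants independent of $A$. For twin building lattices take $A=A(\lceil a\log T\rceil)$ with $a<1/\kappa$. The bound is then summable in $T$. So the upper limit in Theorem \ref{twin} can be sharpened to a limit: almost surely
$$\lim_{T\to\infty}\frac{\max_{t\le T}\ell(y_t)}{\log T}=\frac1\kappa .$$

\subsection{Open questions}
Our result for flats uses a spectral gap in each factor, and we do not have an analogue of Theorem \ref{main} for flats. Nor do our methods say anything about an individual flat. For $\Lambda=\mathrm{SL}_2(\F_q[t,t^{-1}])$ that question includes the $t$-adic Littlewood conjecture, which is false for odd $q$ \cite{LaS} and open for even $q$.

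\begin{thebibliography}{AGP}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AGP]{AGP} J. S. Athreya, A. Ghosh and A. Prasad, \emph{Ultrametric logarithm laws, II}, Monatsh. Math. 167 (2012), 333--356.

\bibitem[BaL]{BaL} H. Bass and A. Lubotzky, \emph{Tree Lattices}, Progress in Mathematics 176, Birkh\"auser, 2001.

\bibitem[BeL]{BeL} B. Bekka and A. Lubotzky, \emph{Lattices with and lattices without spectral gap}, Groups Geom. Dyn. 5 (2011), 251--264.

\bibitem[CR]{CR} P.-E. Caprace and B. R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. 176 (2009), 169--221.

\bibitem[CG]{CG} L. Carbone and H. Garland, \emph{Lattices in Kac--Moody groups}, Math. Res. Lett. 6 (1999), 439--448.

\bibitem[DR]{DR} P. Diaconis and A. Ram, \emph{Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke algebra techniques}, Michigan Math. J. 48 (2000), 157--190.

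\bibitem[Dy]{Dy} J. Dymara, \emph{Thin buildings}, Geom. Topol. 10 (2006), 667--694.

\bibitem[GK]{GK} A. Ghosh and D. Kelmer, \emph{Shrinking targets for semisimple groups}, Bull. Lond. Math. Soc. 49 (2017), 235--245.

\bibitem[HP1]{HP} S. Hersonsky and F. Paulin, \emph{A logarithm law for automorphism groups of trees}, Arch. Math. 88 (2007), 97--108.

\bibitem[HP2]{HP2} S. Hersonsky and F. Paulin, \emph{On the almost sure spiraling of geodesics in negatively curved manifolds}, J. Differential Geom. 85 (2010), 271--314.

\bibitem[KY]{KY} D. Kelmer and S. Yu, \emph{Shrinking targets problems for flows on homogeneous spaces}, Trans. Amer. Math. Soc. 372 (2019), 6283--6314.

\bibitem[KM]{KM} D. Y. Kleinbock and G. A. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.

\bibitem[KL]{KL} S. Kwon and S. Lim, \emph{Limiting distribution of geodesics in a geometrically finite quotients of regular trees}, arXiv:1901.09514.

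\bibitem[LaS]{LaS} L. Lai and J. Sprang, \emph{On the $P(t)$-adic Littlewood conjecture in odd characteristics}, arXiv:2606.00633.

\bibitem[LS]{LS} G. F. Lawler and A. D. Sokal, \emph{Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality}, Trans. Amer. Math. Soc. 309 (1988), 557--580.

\bibitem[LZ]{LZ} T. J. Lyons and W. A. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

\bibitem[Re]{Re} B. R\'emy, \emph{Construction de r\'eseaux en th\'eorie de Kac--Moody}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 475--478.

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Spe]{Spe} D. E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009), 1295--1302.

\bibitem[Spr]{Spr} V. G. Sprind\v zuk, \emph{Metric Theory of Diophantine Approximations}, Winston, 1979.

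\bibitem[Su]{Su} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982), 215--237.

\end{thebibliography}

\end{document}
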